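\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ob}{\overline\Omega}

\begin{document}
\title[Geometric inequalities for Levi curvatures]{Sharp Willmore and isoperimetric inequalities for the Levi curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isoperimetric inequalities for the Levi curvatures $H_k$, which are the boundary curvatures associated with the complex Hessian operators. For $0<p\le(2n-1)/k$, we prove that $\int_{\p\Omega}H_k^p$ is bounded below in terms of the volume of a pseudoconvex domain $\Omega\subset\C^n$ if and only if $p\ge2$. When $kp\ge2n-2$, we obtain the best constant for all smooth bounded domains, with no assumption of convexity, pseudoconvexity or starshapedness, and balls are the only extremals. This settles every exponent in $\C^2$. As an application, we get the Willmore inequality $\int_{\p\Omega}|H_1|^{2n-1}\ge|\Sp^{2n-1}|$ for the Levi mean curvature. When $p<2$, every connected polynomially convex compact set is a limit of strongly pseudoconvex domains whose Levi curvatures all tend to zero in $L^p$. In particular, the direct complex analogue of the quermassintegral inequality is false, even for starshaped domains.
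\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n=\R^{2n}$, $n\ge2$, be a bounded domain with smooth boundary. Domains are always connected. Let $\nu$ be the outer unit normal, $A=d\nu$ the second fundamental form, and $J$ the complex structure. The Levi form is
\[
L(X,Y)=\tfrac12\big(A(X,Y)+A(JX,JY)\big),\qquad X,Y\in T^c:=\{\nu,J\nu\}^\perp .
\]
Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be its eigenvalues as a Hermitian form. The $k$-th Levi curvature is
\[
H_k=\binom{n-1}{k}^{-1}\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k},\qquad 1\le k\le n-1 .
\]
Thus $H_k=1$ on the unit sphere $\Sp=\Sp^{2n-1}$. The domain is pseudoconvex if $L\ge0$, and strongly pseudoconvex if $L>0$.

For real curvatures, the Alexandrov--Fenchel inequalities bound the integral of the $k$-th mean curvature of a convex body from below in terms of its volume. Guan--Li \cite{GL} extended them to starshaped $k$-convex domains. Chang--Wang \cite{CW} obtained them up to a constant for $(k+1)$-convex domains. In $\R^3$, Fogagnolo--Mazzieri \cite{FM} and Li--Li \cite{LL} recently proved Minkowski's inequality for all mean-convex domains. The scale invariant member of this family is the inequality of Willmore \cite{Wi} and Chen \cite{Ch}, which holds for every closed hypersurface.

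Gao--Ma--Zhang \cite{GMZ} solved the homogeneous $k$-Hessian equation in a punctured domain, taking the pluricomplex Green function as a model. They used the solution to derive weighted curvature inequalities on starshaped domains. Wang--Yang \cite{WY} obtained Minkowski type inequalities from other Hessian potentials. The corresponding regularity theory for the complex Hessian equations is now also available; see Gao--Ma--Yu--Zhang \cite{GMYZ}.

Much less is known about the geometric inequalities in the complex case. Martino--Montanari \cite{MM} proved that $\int_{\p\Omega}H_k^{-1/k}\ge2n|\Omega|$ when $H_k>0$. This is the closest earlier result that we know of, and it concerns a negative power of the curvature. For positive powers, the question is whether
\begin{equation}\label{Q}
\frac1{|\Sp|}\int_{\p\Omega}|H_k|^p\ \ge\ c\; r(\Omega)^{2n-1-kp},\qquad 0<p\le\frac{2n-1}{k},
\end{equation}
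holds with $c>0$, and whether it holds with the constant $c=1$ of the ball. Here $r(\Omega)$ is the radius of the ball with the same volume as $\Omega$. The exponent $p=1$ corresponds to the quermassintegral inequality, and $kp=2n-1$ to the Willmore inequality.

The difficulty is that $L$ does not see the curvature in the direction $J\nu$. Hence it does not bound the Jacobian of the Gauss map, even at points of the convex hull, and the usual proof of the Willmore inequality breaks down.

\subsection{Our main results}
We determine exactly when \eqref{Q} holds for pseudoconvex domains. There are three cases. Write
\[
w(\Omega)=\frac1{|\Sp|}\int_{\Sp}\max_{x\in\Ob}\langle x,v\rangle\,dv
\]
for half of the mean width of $\Omega$.

\subsubsection{\textbf{Case 1:} $kp\ge2n-2$}
Here the sharp inequality holds with no condition on the domain.

\begin{theorem}\label{T1}
Let $\Omega\subset\C^n$ be any smooth bounded domain. Let $1\le k\le n-1$ and $kp\ge2n-2$. Then
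\begin{equation}\label{sharp}
\frac1{|\Sp|}\int_{\p\Omega}|H_k|^p\ \ge\ w(\Omega)^{2n-1-kp}.
\end{equation}
If $kp>2n-2$, equality holds if and only if $\Omega$ is a ball. If $2n-2\le kp\le2n-1$, then \eqref{Q} holds with $c=1$, again with equality exactly for balls.
\end{theorem}

\subsubsection{\textbf{Case 2:} $p\ge2$ and $kp<2n-2$}
Put $\Lambda_k=\lambda_1^+\cdots\lambda_k^+$, where $\lambda^+=\max\{\lambda,0\}$. On a pseudoconvex boundary we have $\Lambda_k\le\binom{n-1}{k}H_k$. This case is covered by the following result.

\begin{theorem}\label{T2}
Let $1\le k\le n-1$ and $2\le p\le(2n-1)/k$. There is $c=c(n)>0$ such that every smooth bounded domain $\Omega\subset\C^n$ satisfies
\[
\int_{\p\Omega}\Lambda_k^p\ \ge\ c\; r(\Omega)^{2n-1-kp}.
\]
In particular, \eqref{Q} holds with a positive constant for all pseudoconvex domains.
\end{theorem}

\subsubsection{\textbf{Case 3:} $p<2$}
Below the exponent $2$ there is no inequality at all.

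\begin{theorem}\label{T3}
Let $K\subset\C^n$ be a nonempty connected polynomially convex compact set, and let $U\supset K$ be open. Let $0<p<2$ and $\varepsilon>0$. There is a smooth bounded strongly pseudoconvex domain $\Omega$ with $K\subset\Omega\subset U$ and
\[
\int_{\p\Omega}H_k^p<\varepsilon\qquad\text{for all }1\le k\le n-1 .
\]
If $K$ is the closed unit ball, $\Omega$ can be chosen starshaped with respect to $0$.
\end{theorem}

Taking $p=1$, we see that the theorem of Guan--Li has no direct complex version, even for domains lying between $B_1$ and $B_{1+\varepsilon}$. The threshold also differs from the one for functions: Ko\l odziej's uniform estimate \cite{Ko} for the complex Monge--Amp\`ere equation holds for densities in $L^p$ with any $p>1$.

\begin{remark}
For $k=n-1$, and so for $n=2$, Case 2 is empty. Theorems \ref{T1} and \ref{T3} then give the best constant in \eqref{Q} for every $p$: it is $0$ for $p<2$ and $1$ for $p\ge2$. We do not determine the best constant in Case 2. Nor do we settle the real Alexandrov--Fenchel problem for general $k$-convex domains.
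\end{remark}

\subsection{Applications}
Theorem \ref{T1} contains complex versions of the Willmore--Chen inequality, of Almgren's area bound \cite{Al}, and of Topping's diameter bound \cite{To} in its extrinsic form. Let $\kappa$ be the volume of the unit ball of $\R^{2n-1}$.

\begin{corollary}\label{Cor}
Let $\Omega\subset\C^n$ be any smooth bounded domain.
\begin{enumerate}
\item[(i)] $\int_{\p\Omega}|H_1|^{2n-1}\ge|\Sp|$, with equality exactly for balls.
\item[(ii)] If $|H_k|\le1$ for some $k$, then $|\p\Omega|\ge|\Sp|$, with equality exactly for unit balls.
\item[(iii)] $\int_{\p\Omega}H_{n-1}^2\ge\kappa\operatorname{diam}\Omega$.
\end{enumerate}
\end{corollary}

Our proofs replace supporting real hyperplanes by supporting complex planes, which avoid the direction $J\nu$. The set of points that have such a plane may have very large area, so H\"older's inequality cannot be applied on it directly. We weight each point by the proportion of directions from which it is visible. This weight keeps the lower bound sharp, and its integral is at most the area of the boundary of the convex hull.

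Three ingredients come from earlier work. The integration over polar sets in Lemma \ref{Lcoarea} is of the type studied by Langevin--Shifrin \cite{LS}. The comparison of real and complex determinants in Lemma \ref{Ldet} is the one behind the $L^2$ estimate of Cheng and Yau for the complex Monge--Amp\`ere equation; see \cite{Be}. The use of high powers of polynomials in Theorem \ref{T3} is in the spirit of Bishop's special analytic polyhedra \cite{Bi}.

\medskip
\textbf{Organization of this paper.} Section 2 bounds the projections of a domain by its Levi form. Section 3 deduces Theorem \ref{T1}, Corollary \ref{Cor} and Theorem \ref{T2}. Section 4 constructs the domains of Theorem \ref{T3}.

\section{Estimating the projections of $\Omega$ by the Levi form}

Put $\Sigma=\p\Omega$. Fix $1\le k\le n-1$ and let $m=n-k$. Let $\mathcal G$ be the Grassmannian of complex $m$-planes in $\C^n$, and let $\mathcal F_x$ be the Grassmannian of complex $k$-planes in $T^c_x$. We write $dE$ and $dF$ for their invariant probability measures. The orthogonal projection onto a real subspace $W$ is denoted by $\pi_W$, and $|\pi_W\Ob|$ is Lebesgue measure in $W$.

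For $v\in\Sp$, the part of $\Sigma$ visible from the direction $v$ is
\[
\Sigma_v=\{x\in\Sigma:\ x+sv\notin\Ob\ \text{ for all }s>0\}.
\]
The set $\{(x,v):x\in\Sigma_v\}$ is Borel, and $\langle v,\nu\rangle\ge0$ on $\Sigma_v$. Every line parallel to $v$ that meets $\Ob$ contains exactly one point of $\Sigma_v$. So the area formula gives
\begin{equation}\label{vis}
\int_{\Sigma_v}\langle v,\nu\rangle=|\pi_{v^\perp}\Ob| .
\end{equation}

The aim of this section is the following estimate.

\begin{proposition}\label{P}
For every smooth bounded domain $\Omega$ and every $v\in\Sp$,
\begin{equation}\label{key}
\frac1{|\Sp^{2m-1}|}\int_{\mathcal G}|\pi_Ev|\;|\pi_{E\cap v^\perp}\Ob|\,dE\ \le\ \frac1{|\Sp|}\int_{\Sigma_v}\langle v,\nu\rangle\,\Lambda_k^2 .
\end{equation}
\end{proposition}

\subsection{A determinant inequality}
For $F\in\mathcal F_x$, let $A_F$ and $L_F$ be the restrictions of $A$ and $L$ to $F$. All determinants below are real determinants.

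\begin{lemma}\label{Ldet}
If $A_F\ge0$, then $0\le\det A_F\le\Lambda_k^2$.
\end{lemma}

\begin{proof}
The forms $A_F$ and $A_F(J\cdot,J\cdot)$ are nonnegative and have the same determinant. Their average is $L_F$. By concavity of $\det^{1/2k}$ on nonnegative forms,
\[
\det A_F\le\det L_F=(\mu_1\cdots\mu_k)^2,
\]
where $\mu_1\ge\dots\ge\mu_k\ge0$ are the Hermitian eigenvalues of $L_F$. The min-max principle gives $\mu_i\le\lambda_i$.
\end{proof}

\subsection{Integration over the polar sets}
For $E\in\mathcal G$, put $F=E^\perp$ and
\[
\Gamma_E=\{x\in\Sigma:\ \nu(x)\in E\}.
\]
Since $E$ is complex, $x\in\Gamma_E$ if and only if $F\in\mathcal F_x$. In that case we define
\[
a=\pi_F\circ A:T_x\Sigma\to F,\qquad \mathcal N(x,E)=\det(aa^*)^{1/2}.
\]
Since $a^*$ is the restriction of the operator $A$ to $F$, the number $\mathcal N$ is the Jacobian of $A:F\to T_x\Sigma$.

\begin{lemma}\label{Lcoarea}
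For almost every $E$, we have $\mathcal N>0$ on $\Gamma_E$, and $\Gamma_E$ is a compact submanifold of dimension $2m-1$ with tangent space $\ker a$. For every Borel function $g\ge0$,
\begin{equation}\label{coarea}
\frac1{|\Sp^{2m-1}|}\int_{\mathcal G}\int_{\Gamma_E}g(x,E)\,dx\,dE
=\frac1{|\Sp|}\int_\Sigma\int_{\mathcal F_x}(g\mathcal N)(x,F^\perp)\,dF\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal J=\{(x,E):\nu(x)\in E\}\subset\Sigma\times\mathcal G$ is a smooth compact bundle over $\Sigma$ with fibre $\mathcal F_x$. Identify $T_E\mathcal G$ with $\operatorname{Hom}_\C(E,F)$, with the Hilbert--Schmidt norm. Differentiating the relation $\nu\in E$ gives
\[
T_{(x,E)}\mathcal J=\{(\xi,B)\in T_x\Sigma\times\operatorname{Hom}_\C(E,F):\ B\nu=a\xi\}.
\]
The map $B\mapsto B\nu$ is an isometry from the orthogonal complement of its kernel onto $F$. Hence $T\mathcal J$ is the orthogonal sum of the tangent space $\{(0,B):B\nu=0\}$ of the fibre and a copy of the graph of $a$. By the singular value decomposition of $a$, the projections of $\mathcal J$ to $\Sigma$ and to $\mathcal G$ have coarea factors
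\[
\det(I+a^*a)^{-1/2}\qquad\text{and}\qquad\mathcal N\det(I+a^*a)^{-1/2}
\]
respectively.

Sard's theorem for the second projection gives the first assertion. The coarea formula for the two projections gives \eqref{coarea} up to a factor depending only on $n$ and $k$. For the unit sphere, $\mathcal N=1$ and $\Gamma_E$ is a unit sphere of dimension $2m-1$. Taking $g=1$ there shows that the factor is $1$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}
Fix $v$. Take $E$ such that $\pi_Ev\ne0$ and the first assertion of Lemma \ref{Lcoarea} holds. Put
\[
\theta=\pi_Ev/|\pi_Ev|,\qquad W=E\cap v^\perp=E\cap\theta^\perp .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{cover}
\pi_W\Ob=\pi_W(C_E),\qquad\text{where }C_E=\{x\in\Gamma_E\cap\Sigma_v:\ A_F(x)\ge0\}.
\end{equation}
Given $y_0\in\pi_W\Ob$, let $y$ be the last point of the oriented line $y_0+\R\theta$ that lies in the compact set $\pi_E\Ob$. Choose $x\in\Ob$ with $\pi_Ex=y$. For $s>0$,
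\[
\pi_E(x+sv)=y+s|\pi_Ev|\theta\notin\pi_E\Ob .
\]
Therefore $x\in\Sigma_v$. The plane $x+F$ does not meet $\Omega$, since otherwise $y$ would be an interior point of $\pi_E\Ob$. A defining function of $\Omega$, restricted to $x+F$, thus has a minimum at $x$. This gives $F\perp\nu(x)$ and $A_F(x)\ge0$. So $x\in C_E$ and $\pi_Wx=y_0$, which proves \eqref{cover}.

\emph{Step 2.} We compute the Jacobian of $\pi_W:\Gamma_E\to W$. Inside $T_x\Sigma$, the space $T_x\Gamma_E$ is the orthogonal complement of $A(F)$, and $E\cap\nu^\perp$ is the orthogonal complement of $F$. On $T_x\Sigma$, the map $\pi_E$ is the orthogonal projection onto $E\cap\nu^\perp$.

The orthogonal projection between two subspaces of equal dimension has the same Jacobian as the one between their orthogonal complements. Hence $\pi_E:T_x\Gamma_E\to E\cap\nu^\perp$ has the same Jacobian as $\pi_F:A(F)\to F$, namely $|\det A_F|/\mathcal N$. The further projection from $E\cap\nu^\perp$ to $E\cap\theta^\perp$ has Jacobian
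\[
|\langle\theta,\nu\rangle|=|\langle v,\nu\rangle|/|\pi_Ev| .
\]

\emph{Step 3.} By \eqref{cover}, the area formula and Lemma \ref{Ldet},
\[
|\pi_Ev|\,|\pi_W\Ob|\le\int_{C_E}\langle v,\nu\rangle\frac{\det A_F}{\mathcal N}
\le\int_{\Gamma_E\cap\Sigma_v}\langle v,\nu\rangle\frac{\Lambda_k^2}{\mathcal N}.
\]
We integrate in $E$ and apply \eqref{coarea} to $g=\mathbf 1_{\Sigma_v}\langle v,\nu\rangle\Lambda_k^2/\mathcal N$, with $g=0$ where $\mathcal N=0$. This gives \eqref{key}.\qed

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\subsection{The sharp inequality}
Let $\mathcal K$ be the convex hull of $\Ob$, and let $w=w(\Omega)$. We use three classical facts about convex bodies with interior points \cite[Chapters 5 and 7]{Sc}:
\begin{equation}\label{classical}
\int_{\Sp}|\pi_{v^\perp}\mathcal K|\,dv=\kappa|\p\mathcal K|,\qquad
|\p\mathcal K|\le|\Sp|\,w^{2n-1},\qquad
|\mathcal K|\le|B_1|\,w^{2n}.
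\end{equation}
These are Cauchy's formula, an Alexandrov--Fenchel inequality, and Urysohn's inequality. In each of the two inequalities, equality holds only if $\mathcal K$ is a ball.

Recall that $\int_\Sp\langle v,u\rangle^+dv=\kappa$ for every unit vector $u$. We define the visibility weight
\[
\omega(x)=\frac1\kappa\int_{\Sp}\mathbf 1_{\Sigma_v}(x)\,\langle v,\nu(x)\rangle\,dv\ \in[0,1].
\]

\begin{lemma}\label{Lweight}
We have
\begin{equation}\label{two}
\int_\Sigma\omega\,\Lambda_{n-1}^2\ge|\Sp|\,w
\qquad\text{and}\qquad
\int_\Sigma\omega\le|\p\mathcal K| .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows by integrating \eqref{vis} in $v$ and using Cauchy's formula.

For the first, we integrate \eqref{key} in $v$ with $k=n-1$ and $m=1$. The right side becomes $\kappa|\Sp|^{-1}\int_\Sigma\omega\Lambda_{n-1}^2$.

On the left side, $E\cap v^\perp=\R J\theta$. Since $\Omega$ is connected, $|\pi_{E\cap v^\perp}\Ob|$ is the width of $\Omega$ in the direction $J\theta$. For fixed $E$ and uniformly distributed $v$, the vector $\theta$ is uniform on the unit circle of $E$ and is independent of $|\pi_Ev|$. Taking a unit vector $u\in E$, we find
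\[
\kappa=\int_\Sp|\pi_Ev|\,\langle\theta,u\rangle^+dv=\frac1\pi\int_\Sp|\pi_Ev|\,dv .
\]
After averaging over $E$, the vector $J\theta$ is uniform on $\Sp$, so the width has mean $2w$. Thus the left side becomes $\frac1{2\pi}\cdot\pi\kappa\cdot2w=\kappa w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $q=kp/(n-1)\ge2$. Where $\Lambda_{n-1}>0$, all the $\lambda_i$ are positive. So Maclaurin's inequality gives $\Lambda_{n-1}^q\le|H_k|^p$ everywhere on $\Sigma$. By \eqref{two}, H\"older's inequality and $\omega\le1$,
\begin{equation}\label{holder}
w\le\Big(\frac1{|\Sp|}\int_\Sigma|H_k|^p\Big)^{2/q}\Big(\frac{|\p\mathcal K|}{|\Sp|}\Big)^{1-2/q}.
\end{equation}
We insert $|\p\mathcal K|\le|\Sp|w^{2n-1}$. Since
\[
\tfrac q2-(2n-1)\big(\tfrac q2-1\big)=2n-1-kp,
\]
this proves \eqref{sharp}. Urysohn's inequality gives $w\ge r(\Omega)$. So \eqref{Q} holds with $c=1$ when $kp\le2n-1$.

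Balls give equality in both inequalities. Conversely, suppose that equality holds in one of the cases listed in the theorem. If $kp>2n-2$, then $q>2$, and \eqref{holder} forces $|\p\mathcal K|=|\Sp|w^{2n-1}$. If $kp=2n-2$, equality in \eqref{Q} with $c=1$ forces $w=r(\Omega)$. In both cases $\mathcal K$ is a ball of radius $w$.

Every point of $\p\mathcal K$ is then an extreme point of $\mathcal K$, so it lies in $\Ob$ and hence in $\Sigma$. Thus $\p\mathcal K$ is a component of $\Sigma$, and it contributes exactly $|\Sp|w^{2n-1-kp}$ to the integral. On any other component, $A$ is definite at a point farthest from the origin, so $H_k\ne0$ near that point. Equality therefore excludes other components, and $\Omega$ is a ball.
\end{proof}

\begin{remark}
For $k=n-1$ and $p=2$, equality in \eqref{sharp} also holds for every ellipsoid defined by a positive Hermitian form. Indeed $A=L>0$ on $T^c$ and $\omega=1$, and strict convexity makes $\pi_W$ injective on $C_E$.
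\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor}]
Parts (i) and (ii) follow from Theorem \ref{T1} with $kp=2n-1$. For (iii), note that $\mathcal K$ contains a segment of length $\operatorname{diam}\Omega$. Hence $|\Sp|w\ge\kappa\operatorname{diam}\Omega$, and we apply \eqref{sharp} with $k=n-1$ and $p=2$.
\end{proof}

\subsection{The intermediate curvatures}
We use the geometric Brascamp--Lieb inequality of Ball and Barthe \cite{Ba} in the following form. Let $W_i$ be finitely many subspaces of a Euclidean space, and let $c_i>0$ satisfy $\sum c_i\pi_{W_i}=I$. Then every compact set $Y$ satisfies
\begin{equation}\label{BL}
|Y|\le\prod_i|\pi_{W_i}Y|^{c_i}.
\end{equation}

\begin{lemma}\label{LBL}
Let $\gamma=\frac{2m-1}{2n-1}$. There is $c(n)>0$ such that, for every $v\in\Sp$,
\[
\int_{\mathcal G}|\pi_Ev|\;|\pi_{E\cap v^\perp}\Ob|\,dE\ \ge\ c(n)\,|\pi_{v^\perp}\Ob|^{\gamma}.
\]
\end{lemma}

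\begin{proof}
The random variable $|\pi_Ev|^2$ has a beta distribution, with positive density on $(0,1)$. So there is an interval $[\alpha,\beta]\subset(0,1)$, depending only on $n$ and $m$, on which its conditional mean is $\gamma$. Let $\mu$ be the measure $dE$ conditioned on $|\pi_Ev|^2\in[\alpha,\beta]$. Put $W_E=E\cap v^\perp$, and consider the symmetric operator
\[
Q=\int\pi_{W_E}\,d\mu(E)\qquad\text{on }v^\perp=\R Jv\oplus\{v,Jv\}^\perp .
\]
It commutes with the stabilizer $U(n-1)$ of $v$. Hence it acts as a scalar on each of the two summands. Since $\pi_{W_E}Jv=J\pi_Ev$, the scalar on $\R Jv$ is $\gamma$. The trace of $Q$ is $2m-1=\gamma(2n-1)$. Therefore $Q=\gamma I$.

The mean of a bounded measurable map into a finite dimensional space lies in the convex hull of its range. So there are finitely many $E_i$ and weights $t_i>0$ with $\sum t_i=1$ such that
\[
\sum t_i\pi_{W_{E_i}}=\gamma I,\qquad
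\sum t_i|\pi_{W_{E_i}}\Ob|=\int|\pi_{W_E}\Ob|\,d\mu .
\]
We apply \eqref{BL} to $Y=\pi_{v^\perp}\Ob$ with $c_i=t_i/\gamma$. The arithmetic-geometric mean inequality then gives
\[
|\pi_{v^\perp}\Ob|^\gamma\le\int|\pi_{W_E}\Ob|\,d\mu .
\]
Finally, $d\mu\le C(n)|\pi_Ev|\,dE$ because $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{BL} for the coordinate hyperplanes of $\R^{2n}$, some coordinate vector $v$ satisfies
\[
b:=|\pi_{v^\perp}\Ob|\ge|\Omega|^{\frac{2n-1}{2n}} .
\]
Lemma \ref{LBL}, Proposition \ref{P}, H\"older's inequality and \eqref{vis} give
\[
c\,b^\gamma\le\int_{\Sigma_v}\langle v,\nu\rangle\Lambda_k^2\le\Big(\int_\Sigma\Lambda_k^p\Big)^{2/p}b^{1-2/p}.
\]
Since $1-\gamma=\frac{2k}{2n-1}$, we obtain $\int_\Sigma\Lambda_k^p\ge c^{p/2}\,b^{1-kp/(2n-1)}$. The exponent of $b$ is nonnegative and $p\le2n-1$, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

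We cut off a Levi-flat hypersurface $\{|P|^2=t\}$ in a region where the polynomial $P$ is typically very large. In that region the hypersurface stays very close to $\{P=0\}$, which has real codimension two. This is why the cut costs little when $p<2$. We find a suitable $P$ by averaging over its coefficients.

We write $\p\rho=(\rho_1,\dots,\rho_n)$ for the vector of holomorphic derivatives. For real $\rho$ we have $|\nabla\rho|=2|\p\rho|$. The Levi form of a regular level set of $\rho$ is
\begin{equation}\label{levi}
L(X,X)=\frac{\sum\rho_{i\bar j}X_i\overline{X_j}}{|\p\rho|}
\qquad\text{for }\ \p\rho(X):=\sum\rho_iX_i=0 .
\end{equation}

\subsection{The approximating domains}
By polynomial convexity and compactness, there are polynomials $f_1,\dots,f_N$ such that $|f_j|<1$ on $K$ and $\{\max_j|f_j|\le1\}\subset U$. We include small multiples of the coordinate functions among them, so that the sublevel sets of $\max_j|f_j|$ are compact. After raising all the $f_j$ to the same large power, the function $\varphi=\sum|f_j|^2$ satisfies
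\[
\varphi<N\ \text{ on }K,\qquad\{\varphi\le5N\}\subset U .
\]
By Sard's theorem and properness, there is an interval $[s_0,s_1]\subset(4N,5N)$ of regular values of $\varphi$. Put $T=\{s_0\le\varphi\le s_1\}$. On this compact set, $\max_j|f_j|\ge2$.

Let $\chi$ be smooth, convex and nondecreasing, with $\chi=0$ on $(-\infty,s_0]$ and $\chi(s_1)=2$. Then $\psi=\chi(\varphi)$ is plurisubharmonic, and there is $c_0>0$ such that
\begin{equation}\label{c0}
|\p\psi|\ge2c_0\qquad\text{on }T\cap\{\psi\ge\tfrac12\}.
\end{equation}

For a large integer $\ell$, put
\[
P=\sum_{j=1}^Ng_jf_j^{\ell},\qquad\rho=|P|^2+\psi .
\]
Here the $g_j$ are complex affine functions, whose coefficients are independent and uniformly distributed in the unit disc. For large $\ell$, we have $|P|<1$ on $K$ for all choices of the coefficients. Hence
\[
K\subset\{\rho<t\}\subset\{\varphi<s_1\}\subset U\qquad\text{for }1<t<2 .
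\]
The function $\rho$ is plurisubharmonic. Near the part of $\{\rho=t\}$ outside $T$ we have $\rho=|P|^2$, so $L=0$ there by \eqref{levi}.

Constants $c,C>0$ below are independent of $\ell$, of $z\in T$, and of the coefficients.

\subsection{Curvature estimates}

\begin{lemma}\label{Lmean}
Let $1\le p<2$, and let $H_k$ denote the Levi curvatures of the regular level sets of $\rho$. Then
\begin{equation}\label{mean}
\mathbb E\int_1^2\int_{T\cap\{\rho=t\}}\Big(1+\sum_{k=1}^{n-1}H_k^p\Big)\,dt\ \le\ C\,\ell^{2n+2}\,2^{-(2-p)\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in T$ and put $M=\max_j|f_j(z)|^\ell\ge2^\ell$. Then $|\p P|\le C\ell M$ at $z$.

\emph{Step 1: a pointwise bound.} Suppose that $1<\rho<2$, $P\neq0$ and $\p\rho\ne0$ at $z$. Then $|P|<2$ and
\begin{equation}\label{drho}
\p\rho=\overline P\,\p P+\p\psi,\qquad|\p\rho|\le C\ell M .
\end{equation}
If $|X|=1$ and $\p\rho(X)=0$, then $|P|\,|\p P(X)|=|\p\psi(X)|\le C$. Therefore $|\p P(X)|^2\le C\ell M/|P|$. By \eqref{levi},
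\[
0\le L(X,X)\le\frac{|\p P(X)|^2+C}{|\p\rho|}.
\]
The Hermitian form $|\p P(X)|^2$ has rank at most one. So
\[
\lambda_1\le\frac{C\ell M}{|P|\,|\p\rho|},\qquad\lambda_i\le\frac C{|\p\rho|}\quad\text{for }i\ge2 .
\]
It follows that $H_k\le C\ell M|P|^{-1}|\p\rho|^{-k}$. Since $0\le kp-1\le2n-1$, we get
\begin{equation}\label{point}
\Big(1+\sum_kH_k^p\Big)|\nabla\rho|\le C\Big(\frac{\ell M}{|P|}\Big)^p
\Big(1+\frac{\mathbf 1_{\{|\p\rho|<c_0\}}}{|\p\rho|^{2n-1}}\Big).
\end{equation}

\emph{Step 2: the distribution of $P$ and $\p P$.} Choose $j$ with $|f_j(z)|^\ell=M$, and condition on all $g_i$ with $i\ne j$. Varying the constant term of $g_j$ shows that $P(z)$ has density at most $CM^{-2}$.

The coefficients of $g_j$ determine $(g_j(z),\p g_j)$ by a linear map of determinant one. The further map
\[
(g_j,\p g_j)\longmapsto\big(f_j^\ell g_j,\ f_j^\ell\,\p g_j+g_j\,\p(f_j^\ell)\big)
\]
is triangular, with real Jacobian $M^{2n+2}$. So $(P(z),\p P(z))$ has density at most $CM^{-2n-2}$.

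\emph{Step 3: the expectation.} The function $|P|^{-p}$ is integrable on the disc $\{|P|<2\}$, because $p<2$. Hence the first term on the right of \eqref{point} has expectation at most $C\ell^pM^{p-2}$ on the event $1<\rho(z)<2$.

For the second term, assume also that $|\p\rho|<c_0$. Either $|P|^2>\frac12$, or else $\psi\ge\frac12$. In the latter case, \eqref{c0} and \eqref{drho} give $|P|\,|\p P|\ge c_0$. In both cases
\[
|P|\ge c/(\ell M).
\]
The change of variables $(P,\p P)\mapsto(P,\p\rho)$ has Jacobian $|P|^{2n}$. So on this event, $(P,\p\rho)$ has density at most
\[
CM^{-2n-2}|P|^{-2n}\le C\ell^{2n}M^{-2}.
\]
The function $|\zeta|^{1-2n}$ is locally integrable on $\C^n$. Thus the second term has expectation at most $C\ell^{2n+p}M^{p-2}$.

We now integrate over $z\in T$ and use $M\ge2^\ell$. The coarea formula gives \eqref{mean}.
\end{proof}

\subsection{Conclusion of the proof}
Apply Lemma \ref{Lmean} with the exponent $p'=\max\{p,1\}$, and note that $H_k^p\le1+H_k^{p'}$. The right side of \eqref{mean} tends to zero as $\ell\to\infty$. By Sard's theorem, we can therefore choose $\ell$, the coefficients, and a regular value $t\in(1,2)$ of $\rho$ such that
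\[
\int_{\{\rho=t\}}H_k^p=\int_{T\cap\{\rho=t\}}H_k^p<\varepsilon\qquad\text{for all }k .
\]
For small $\eta>0$, the open set $\{\rho+\eta|z|^2<t\}$ contains $K$, lies in $U$, and has smooth strongly pseudoconvex boundary. This boundary converges smoothly to $\{\rho=t\}$ as $\eta\to0$. So the strict inequalities above persist for small $\eta$. We let $\Omega$ be the component that contains $K$.

Finally, let $K$ be the closed unit ball. Every point outside $K$ is separated from it by a complex linear form. So we may take each $f_j$ to be the $e$-th power of a linear form, for a common integer $e\ge1$. We now take the $g_j$ to be random constants, uniform in the unit disc. By homogeneity and the convexity of $\chi$,
\begin{equation}\label{star}
\sum_iz_i\rho_i=e\ell|P|^2+e\varphi\,\chi'(\varphi)\ \ge\ |P|^2+\chi(\varphi)=\rho .
\end{equation}
Thus $|\p\rho|\ge c$ on $T\cap\{\rho>1\}$, and the last factor in \eqref{point} is bounded. The proof of Lemma \ref{Lmean} then needs only the bound $CM^{-2}$ for the density of $P(z)$, which still holds. So the construction goes through unchanged. By \eqref{star}, $\rho+\eta|z|^2$ is strictly increasing along each ray from the origin. Hence $\Omega$ is starshaped with respect to $0$.\qed

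\begin{thebibliography}{99}

\bibitem{Al} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{Be} E. Bedford, \emph{Survey of pluri-potential theory}, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993, 48--97.

\bibitem{Bi} E. Bishop, \emph{Mappings of partially analytic spaces}, Amer. J. Math. \textbf{83} (1961), 209--242.

\bibitem{CW} S.-Y. A. Chang and Y. Wang, \emph{Inequalities for quermassintegrals on $k$-convex domains}, Adv. Math. \textbf{248} (2013), 335--377.

\bibitem{Ch} B.-Y. Chen, \emph{On a theorem of Fenchel--Borsuk--Willmore--Chern--Lashof}, Math. Ann. \textbf{194} (1971), 19--26.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

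\bibitem{GMYZ} Z. Gao, X.-N. Ma, B. Yu and D. Zhang, \emph{$C^{1,1}$ regularity global estimates for homogeneous complex Hessian equations on punctured domains}, arXiv:2609.14692.

\bibitem{GMZ} Z. Gao, X.-N. Ma and D. Zhang, \emph{The Dirichlet problem of the homogeneous $k$-Hessian equation in a punctured domain}, arXiv preprint, March 2023.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{Ko} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem{LS} R. Langevin and T. Shifrin, \emph{Polar varieties and integral geometry}, Amer. J. Math. \textbf{104} (1982), 553--605.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{MM} V. Martino and A. Montanari, \emph{Integral formulas for a class of curvature PDE's and applications to isoperimetric inequalities and to symmetry problems}, Forum Math. \textbf{22} (2010), 255--267; arXiv:0707.2056.

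\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{To} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. \textbf{83} (2008), 539--546.

\bibitem{WY} Y. Wang and S. Yang, \emph{Higher-order Minkowski inequalities via gradient-weighted Hessian potentials}, arXiv:2611.30919.

\bibitem{Wi} T. J. Willmore, \emph{Note on embedded surfaces}, An. \c Sti. Univ. ``Al. I. Cuza'' Ia\c si Sec\c t. I a Mat. \textbf{11B} (1965), 493--496.

\end{thebibliography}
\end{document}
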